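\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lt}{\boldsymbol\lambda}
\newcommand{\Lth}{\lt_{\theta}}
\newcommand{\Lom}{\lt_{\omega}}
\newcommand{\Lone}{\lt_{1}}
\newcommand{\M}{\mathcal M}
\newcommand{\db}[1]{\llbracket #1\rrbracket}
\newcommand{\cI}{\mathsf I}\newcommand{\cK}{\mathsf K}
\newcommand{\cS}{\mathsf S}\newcommand{\cT}{\mathsf T}
\newcommand{\cB}{\mathsf B}\newcommand{\cC}{\mathsf C}
\newcommand{\cD}{\mathsf D}\newcommand{\cW}{\mathsf W}
\newcommand{\cR}{\mathsf R}

\begin{document}

\title[Type raising in modal lambda calculus]{Type raising in simply-typed
modal lambda calculus: short proofs of conservation and expressibility}
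\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsh's simply-typed modal lambda calculus $\Lth$ limits the number of
variables of each state type. His main theorems say that $\Lth$ nevertheless
has the same Henkin models and the same expressive power as the unlimited
system $\Lom$, and that these models can be characterized by combinators.
These theorems are derived here from one short lemma. Each application $Pt$ to
a state is rewritten as $\cT tP$, where $\cT=\lambda x.\lambda f.fx$, and then
textbook bracket abstraction goes through. No theory of reduction is needed. A
separate argument with $\cT$ shows that $\Lom$ is also deductively
conservative over $\Lth$. Hence $\Lth$ is complete for $\beta\eta$-equality,
which Walsh left open.
\end{abstract}

\maketitle

\section{Introduction}

Montague's intensional logic speaks of possible worlds by means of a single
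hidden variable, whereas Gallin's two-sorted type theory has infinitely many
explicit ones.\footnote{\cite{Mon74}, \cite{Gal75}.} Zimmermann proved that in
the standard semantics this makes essentially no difference to what can be
expressed, and he asked about the Henkin semantics.\footnote{\cite{Zim89}.}
Walsh \cite{Wal26} has answered the question for the simply-typed lambda
calculus. In his systems $\Lth$, worlds, times and the like have \emph{state
types}, which are never the codomain of a function type. The parameter
$\theta$ says how many variables each state type has, ranging from one in
$\Lone$ to infinitely many in $\Lom$. The heart of his answer is the following
two theorems.

\begin{thm}[Semantic conservation]\label{thm:cons}
Any model of $\Lth$ is a model of $\Lom$. Consequently, an equation between
terms of $\Lth$ is valid in $\Lth$ exactly when it is valid in $\Lom$.
\end{thm}

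\begin{thm}[Semantic expressibility]\label{thm:expr}
Let $N:A$ be a term of $\Lom$ whose free variables and constants belong to
$\Lth$. Then $\Lom\models M=N$ for some term $M:A$ of $\Lth$ having exactly
the free variables and constants of $N$.
\end{thm}

He obtains them from a third, which extends a theorem of
Andrews.\footnote{The three are Theorems 1.1, 1.2 and 1.5 of \cite{Wal26}. For
Andrews' theorem see \cite{And72}.}

\begin{thm}[Models and combinators]\label{thm:comb}
A decorated frame is a model of $\Lth$ if and only if every
$\mathsf{BCDKW}$-combinatorial term of $\Lth$ has a well-defined denotation in
it.
\end{thm}

The purpose of this paper is to prove these three theorems simply. The
obstacle is that the usual rule for eliminating a bound variable,
$[x](PQ)=\cS([x]P)([x]Q)$, is ill-typed when $Q$ has state type, since $[x]Q$
would be a function into the states. Walsh responds by changing the basis to
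$\mathsf{BCDKW}$ and splitting into cases on $Q$. To verify his combinators
without running out of variables, he introduces a ``distanced''
$\beta$-reduction, works through the possible placements of the state types,
and shows that this reduction preserves well-definedness. One combinator still
needs two variables of the same state type, and it gets an argument of its
own.\footnote{\cite[\S2.6, \S3.2, \S\S4.1--4.4]{Wal26}. I know of no other
proof of these theorems.}

We keep the usual rule and remove the offending applications. Replace $Pt$,
for $t$ of state type, by $\cT tP$, where $\cT=\lambda x.\lambda f.fx$. States
now occur only inside the terms $\cT t$. These have function type and can be
treated as atoms, with one new rule: $[x](\cT x)=\cT$. So every term of $\Lom$
is equivalent to a combination of its free variables and constants with
$\cI,\cK,\cS,\cT$. None of these four combinators binds more than one state
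variable, and Theorems~\ref{thm:cons} and~\ref{thm:expr} follow at once.
Theorem~\ref{thm:comb} takes three more equations.

The same device settles a question that Walsh leaves open. Write $\beta_0$ for
ordinary $\beta$-reduction and $\beta$ for the distanced version.

\begin{thm}[Deductive conservation]\label{thm:ded}
For terms $M,N$ of $\Lth$, one has $\Lom\vdash_\beta M=N$ iff
$\Lth\vdash_{\beta_0}M=N$. The same holds with $\eta$ added on both sides.
\end{thm}

It follows that $\Lth$ is complete for $\beta\eta$-equality
(Corollary~\ref{cor:compl}), and that $\beta$ and $\beta_0$ generate the same
equality. These results contain Walsh's completeness theorem with an extra
rule, and also his conservation theorem for weak
equalities.\footnote{\cite[Theorems 1.6 and 1.7]{Wal26}. The questions
answered, all in the affirmative, are the one in his \S2.6 and the two in his
\S4.5. For his remaining question see Remark~\ref{rem:SK}.}

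The ingredients are old. Bracket abstraction is due to Sch\"onfinkel and
Curry, and Andrews applied it to Henkin models. The combinator $\cT$ is
Curry's $\cC\cI$ and Smullyan's Thrush. Linguists know it as type raising,
from Montague's treatment of names and from Steedman's
grammars.\footnote{\cite{CF58}, \cite{Smu85}, \cite{Mon74}, \cite{Ste96}.}
Trading ``apply to $t$'' for ``apply $\cT t$'' is also the content of the
interchange law of McBride and Paterson \cite{MP08}. The closest precedent is
in Walsh's own paper: the term by which he expresses his last combinator
contains the raised state $\lambda U.Uv_0$.\footnote{\cite[\S4.4]{Wal26}. I
have not compared the constructions below with the details of Zimmermann's, or
with Walsh's companion paper on Church's type theory. I claim no priority for
the general idea of representing states at higher types.} What is added here
is the observation that raising every state at the outset makes the rest of
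the apparatus unnecessary.

The plan is as follows. The definitions are recalled in \S\ref{sec:sys}, and
Theorems~\ref{thm:cons}--\ref{thm:comb} are proved in \S\ref{sec:main}, from
the definitions alone. The later sections are not needed for this.
Theorem~\ref{thm:ded} is proved in \S\ref{sec:ded}. In \S\ref{sec:nonmodal} we
recall the comparison with the non-modal calculus and deduce completeness.

\section{The systems and their models}\label{sec:sys}

The definitions in this section are those of \cite[\S\S2--3]{Wal26}.

\subsection{Types and terms}

\begin{defi}[Types]
Fix a set of \emph{state types} and a disjoint non-empty set of \emph{basic
entity types}. The \emph{regular types} are generated from the basic entity
types by forming $A\to B$, where $B$ is regular and $A$ is either regular or a
state type. The \emph{types} are the regular types and the state types.
\end{defi}

\begin{defi}[Terms]
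A \emph{parameter} $\theta$ assigns to each state type $A$ a number
$1\le\theta(A)\le\omega$. The system $\Lth$ has variables $v_i:A$ for
$i<\theta(A)$ when $A$ is a state type, and for $i<\omega$ when $A$ is
regular. Its terms are built from these variables and a fixed set of typed
constants by well-typed application $PQ$, and by abstraction $\lambda x.P$
with $P$ of regular type. We write $\Lone$ and $\Lom$ when $\theta$ is
constantly $1$ or constantly $\omega$.
\end{defi}

Applications and abstractions have regular type. So a term of state type is a
variable or a constant, and we reserve the letter $t$ for such terms. A term is
called \emph{regular} if its type is.

\subsection{Semantics}

\begin{defi}[Frames and models]
A \emph{decorated frame} $\M$ consists of a non-empty set $\M(A)$ for each type
$A$, with $\M(A\to B)$ a set of functions from $\M(A)$ to $\M(B)$, and of an
element $c_\M\in\M(A)$ for each constant $c:A$. Under an assignment $\rho$,
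terms are evaluated by
\begin{gather*}
\db{x}_\rho=\rho(x),\qquad \db{c}_\rho=c_\M,\qquad
\db{PQ}_\rho=\db{P}_\rho(\db{Q}_\rho),\\
\db{\lambda x.P}_\rho=\big(a\mapsto\db{P}_{\rho[x:=a]}\big).
\end{gather*}
A term has a \emph{well-defined denotation}, or briefly \emph{denotes}, if the
value of each of its subterms lies in the frame under every assignment. A
\emph{model} of $\Lth$ is a decorated frame in which all terms of $\Lth$
denote. We write $\Lth\models M=N$ if $\db{M}_\rho=\db{N}_\rho$ for all models
of $\Lth$ and all $\rho$.
\end{defi}

Frames do not depend on $\theta$, and the value of a term depends only on the
values of its free variables. We may therefore always use assignments to all
the variables of $\Lom$. Variables and constants denote, and $PQ$ denotes
whenever $P$ and $Q$ do.

\section{Type raising and conservation and expressibility}\label{sec:main}

\subsection{Raised terms and bracket abstraction}

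\begin{defi}[Basic combinators]
The \emph{basic combinators} are the following terms. Here $B,C$ are regular,
and $A$ is any type, except that in $\cT$ it is a state type.
\begin{align*}
\cI&=\lambda u.u &&:\ B\to B\\
\cK&=\lambda u.\lambda x.u &&:\ B\to A\to B\\
\cS&=\lambda f.\lambda g.\lambda x.fx(gx)
  &&:\ (A\to B\to C)\to(A\to B)\to A\to C\\
\cT&=\lambda x.\lambda f.fx &&:\ A\to(A\to B)\to B
\end{align*}
Only $x$ can have state type, and in that case we take it to be $v_0$. Thus
\emph{the basic combinators are closed terms of $\Lone$}.
\end{defi}

\begin{defi}[Raised terms and their abstracts]
The \emph{atoms} are the regular variables and constants, the basic
combinators, and the terms $\cT t$ with $t$ a term of $\Lom$ of state type. A
\emph{raised term} is built from atoms by application. For a variable $x:A$ of
$\Lom$ and a raised term $P:B$, define the raised term $[x]P:A\to B$ by
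\begin{align*}
[x]x&=\cI, & [x]P&=\cK P\quad\text{for all other atoms $P$},\\
[x](\cT x)&=\cT, & [x](PQ)&=\cS([x]P)([x]Q)\quad\text{for raised $P,Q$}.
\end{align*}
\end{defi}

Every raised term is regular, so these clauses are disjoint and well-typed. The
term $[x]P$ has the same constants as $P$, and the same free variables except
for $x$.

\begin{defi}[The translation]
For a term $N$ of $\Lom$, let $N^\circ=N$ if $N$ is a variable or a constant,
and let
\[
(PQ)^\circ=P^\circ Q^\circ\ \ (Q\text{ regular}),\qquad
(Pt)^\circ=\cT t\,P^\circ,\qquad
(\lambda x.P)^\circ=[x]P^\circ .
\]
\end{defi}

By induction, $N^\circ$ is raised whenever $N$ is regular, and $N^\circ$ always
has the same type, free variables and constants as $N$. It has no binders
outside the basic combinators.

\begin{exa}
If $y,z$ are distinct state variables, then $(fzy)^\circ=\cT y(\cT zf)$, and so
$(\lambda z.fzy)^\circ=\cS(\cK(\cT y))(\cS\cT(\cK f))$. The variable $z$ has
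disappeared.
\end{exa}

\begin{lem}[Main lemma]\label{lem:main}
Let $\M$ be a decorated frame in which the basic combinators denote. Then every
term $N$ of $\Lom$ denotes in $\M$, and $\db{N}_\rho=\db{N^\circ}_\rho$ for all
$\rho$.
\end{lem}

\begin{proof}
Raised terms denote, since they are built by application from terms that
denote. For raised $P$, a variable $x:A$ and $a\in\M(A)$, we claim that
\begin{equation}\label{eq:br}
\db{[x]P}_\rho(a)=\db{P}_{\rho[x:=a]}.
\end{equation}
If $P$ is $x$, both sides are $a$. If $P$ is $\cT x$, both are $\db{\cT}(a)$.
Any other atom does not have $x$ free, and both sides are $\db{P}_\rho$. For an
application $PQ$ of raised terms, the left side is
$\db{[x]P}_\rho(a)\big(\db{[x]Q}_\rho(a)\big)$, which by induction is
$\db{PQ}_{\rho[x:=a]}$.

Now use induction on $N$. Variables, constants and applications are immediate,
since $\cT tP^\circ$ and $P^\circ t$ have the same value. If $N$ is
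$\lambda x.P$, then $P$ denotes by the induction hypothesis, and for all $a$ we
have
\[
\db{P}_{\rho[x:=a]}=\db{P^\circ}_{\rho[x:=a]}=\db{[x]P^\circ}_\rho(a).
\]
So the function $\db{N}_\rho$ is $\db{N^\circ}_\rho$. This lies in the frame
because $N^\circ$ is raised.
\end{proof}

\subsection{Conservation and expressibility}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
The basic combinators are terms of $\Lth$, so they denote in any model of
$\Lth$. By Lemma~\ref{lem:main}, that model is a model of $\Lom$. The converse
is trivial. The two systems thus have the same models, and so they agree on
the validity of equations between terms of $\Lth$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expr}]
Take $M=N^\circ$. It has the free variables and constants of $N$, and its bound
variables belong to $\Lone$. Hence it is a term of $\Lth$, and
$\Lom\models M=N$ by Lemma~\ref{lem:main}.
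\end{proof}

\subsection{The combinatorial characterization}

The \emph{$\mathsf{BCDKW}$-combinatorial terms} of $\Lth$ are built by
application from its variables and constants and from those typed instances of
\begin{gather*}
\cB=\lambda fgx.f(gx),\qquad \cC=\lambda fyx.fxy,\qquad
\cD^c=\lambda fx.fxc,\\
\cK=\lambda ux.u,\qquad \cW=\lambda fx.fxx
\end{gather*}
which are terms of $\Lth$. Here $c$ is a constant of state type, and the bound
variables of each combinator are distinct.

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
In a model all terms denote. Conversely, suppose that the combinatorial terms
denote. By Lemma~\ref{lem:main} it is enough that $\cI,\cT,\cS$ denote. Each of
them has the form $\lambda x_1\dots x_n.U$ with $U$ free of abstractions. Such
a term denotes as soon as some element $d$ of the frame satisfies its defining
equation $dx_1\cdots x_n=U$ identically, for then the subterm
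$\lambda x_{i+1}\dots x_n.U$ has value $d\rho(x_1)\cdots\rho(x_i)$. The
classical definitions supply these elements. Computing in the frame, we have
\begin{gather*}
\cW\cK u=\cK uu=u,\qquad\qquad \cC\cI xf=\cI fx=fx,\\
\cB(\cB\cW)(\cB\cB\cC)fgx=\cW(\cB(\cC f)g)x=\cC f(gx)x=fx(gx).
\end{gather*}
As for types, the first equation uses $\cK:B\to B\to B$, and the second uses
$\cI$ at type $(A\to B)\to A\to B$. The element in the third is the composite,
formed with $\cB$, of
\begin{multline*}
(A\to B\to C)\xrightarrow{\ \cC\ }(B\to A\to C)
\xrightarrow{\ \cB\ }\big((A\to B)\to A\to A\to C\big)\\
\xrightarrow{\ \cB\cW\ }\big((A\to B)\to A\to C\big).
\end{multline*}
In both uses of $\cC$, one of the exchanged arguments is regular. So every
combinator used binds at most one state variable and is available in $\Lone$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:cons}--\ref{thm:comb}. Note that
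$\cD$ was not used.

\begin{rem}[$\cS$ and $\cK$ do not suffice]\label{rem:SK}
Walsh asks whether his combinators can be obtained from $\cS$ and $\cK$ alone
\cite[\S4.2]{Wal26}. In the empty signature, with at least one state type, they
cannot. Give the regular types values in the Heyting algebra $0<1<2$ as
follows. Basic entity types get $0$, and an arrow with regular domain is
Heyting implication. For a state type $A$, put $|A\to B|=\Box|B|$, where
$\Box b=\min(b+1,2)$. Since $b\le\Box b$ and $\Box$ preserves meets, the types
of $\cK$ and $\cS$ all get $2$, and hence so does the type of any closed
combination of them. But if $A$ is a state type and $B$ a basic entity type,
then the types $(A\to A\to B)\to A\to B$ of $\cW$ and $A\to(A\to B)\to B$ of
$\cT$ both get $1$.
\end{rem}

\section{Deductive conservation}\label{sec:ded}

We turn to Theorem~\ref{thm:ded}. The idea is to let regular variables stand in
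for the raised states $\cT x$. A single reduction step passes at most one state
as an argument, and only that state has to be restored in order to imitate the
step.

\subsection{Conversion}\label{sec:conv}

The relation $\Lth\vdash_{\beta_0}M=N$ is the least congruence on terms of
$\Lth$ that contains $\alpha$-equivalence and the equations
$(\lambda v.L)Q=L[v:=Q]$ with $Q$ free for $v$ in $L$. Here
$\alpha$-equivalence is generated by permuting the variables of $\Lth$ in a
subterm while fixing its free variables. In particular, one can always rename a
bound regular variable to a fresh one, and rename the state variables of a
closed subterm. The rule $\eta$ is $\lambda x.Px=P$ for $x$ not free in $P$.
The distanced rule $\beta$ is
\[
(\lambda\vec x.\lambda v.L)\vec PQ=(\lambda\vec x.L[v:=Q])\vec P,
\]
where $\vec x,v$ are distinct, $\vec x$ is not free in $Q$, and $Q$ is free for
$v$ in $L$. In $\Lom$ it adds nothing to $\beta_0$, since there both sides
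reduce to $L[\vec x:=\vec P,v:=Q]$.

Let $\lt$ be the ordinary simply-typed lambda calculus over the same atomic
types, in which all function types are allowed. We use the Church--Rosser
theorem for $\lt$: $\beta_0$-equal terms have a common $\beta_0$-reduct, and
likewise for $\beta_0\eta$ \cite[Part~I]{BDS13}. A reduct of a term of $\Lom$
is again a term of $\Lom$, so the theorem holds in $\Lom$ too. It can fail in
$\Lth$,\footnote{\cite{FW80}, \cite[\S2.7]{Wal26}.} where we do not use it.

Call a term \emph{sealed} if each of its abstractions over a state variable
lies within a closed subterm. In a sealed term $L$, no free occurrence of a
variable is in the scope of a state binder. So renaming regular variables is
enough to avoid capture, and $(\lambda u.L)Q=L[u:=Q]$ is provable in $\Lth$ for
every regular $u$ and every $Q$. Sealed terms are closed under substitution of
sealed terms.

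\subsection{Proxies for state variables}

Fix a finite set $\mathcal F$ of terms of $\Lom$, closed under subterms, and
let $B_1,\dots,B_k$ list the regular types of its members. For a state type
$A$, let $\cT_i$ be $\cT$ at type $A\to(A\to B_i)\to B_i$. For $t:A$, write
$\hat t$ for the list $\cT_1t,\dots,\cT_kt$. Let $\cR$ stand for any typed
instance of
\[
\cR=\lambda F.\lambda v_0.F(\cT_1v_0)\cdots(\cT_kv_0),
\]
which is a closed term of $\Lone$.

\begin{lem}[Rules for $\cT$ and $\cR$]
The following equations between well-typed terms of $\Lth$ are provable with
$\beta_0$. Here $L$ is sealed, $\vec x$ is a list of $k$ distinct regular
variables, and $s$ is a state variable.
\begin{align}
\cT_itP&=Pt,\label{eq:T}\\
\cR(\lambda\vec x.L)&=\lambda s.L[\vec x:=\hat s]
  \qquad\text{if $s$ is not free in $L$},\label{eq:R1}\\
\cR(\lambda\vec x.L)\,t&=L[\vec x:=\hat t\,].\label{eq:R2}
\end{align}
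\end{lem}

\begin{proof}
Equation \eqref{eq:T} takes two $\beta_0$-steps. Put $G=\lambda\vec x.L$. Since
$L$ is sealed, $G\hat t=L[\vec x:=\hat t\,]$ for every $t$. For \eqref{eq:R1},
rename the bound variable of $\cR$ to $s$ and contract $\cR G$ to
$\lambda s.G\hat s$. For \eqref{eq:R2}, we have $\cR Ft=F\hat t$ when $F$ is a
variable, and hence\footnote{An expansion of this kind is used in
\cite[\S2.6]{Wal26} to derive some instances of $\beta$ from $\beta_0$.}
\[
\cR Gt=(\lambda F.\cR Ft)G=(\lambda F.F\hat t\,)G=G\hat t.\qedhere
\]
\end{proof}

\begin{defi}[The proxy translation]
For each state variable $x:A$ occurring in $\mathcal F$, choose new variables
$x^i:(A\to B_i)\to B_i$ for $1\le i\le k$, called its \emph{proxies}. For a
constant $c$ of state type, let $c^i$ be $\cT_ic$. Write $\vec t$ for
$t^1,\dots,t^k$. The regular members of $\mathcal F$ are translated as follows.
Variables and constants are unchanged, and
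\begin{align*}
(PQ)^*&=P^*Q^* &&(Q\text{ regular}), &
(Pt)^*&=t^iP^* &&(Pt:B_i),\\
(\lambda u.P)^*&=\lambda u.P^* &&(u\text{ regular}), &
(\lambda x.P)^*&=\cR(\lambda\vec x.P^*) &&(x\text{ of state type}).
\end{align*}
\end{defi}

Each $P^*$ is a sealed term of $\Lone$ with the type of $P$ and with no free
state variables. Write $\equiv$ for identity up to the names of bound regular
variables. An immediate induction shows that, for substitutions without
capture,
\begin{equation}\label{eq:sub}
(P[u:=Q])^*\equiv P^*[u:=Q^*],\qquad
(P[x:=t])^*\equiv P^*[\vec x:=\vec t\,].
\end{equation}

\begin{lem}[Undoing the translation]\label{lem:undo}
If $P\in\mathcal F$ is a closed regular term of $\Lth$, then
$\Lth\vdash_{\beta_0}P^*=P$.
\end{lem}

\begin{proof}
For any regular $P\in\mathcal F$ belonging to $\Lth$, let $P^\dagger$ be $P^*$
with each free proxy $x^i$ replaced by $\cT_ix$. We prove $P^\dagger=P$ by
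induction. Only the two clauses involving states need comment. First,
$(Pt)^\dagger\equiv\cT_itP^\dagger=P^\dagger t$ by \eqref{eq:T}. Second,
$(\lambda x.P)^\dagger\equiv\cR(\lambda\vec x.L)$, where $L$ is $P^*$ with all
free proxies other than $\vec x$ replaced. The term $L$ is sealed and does not
have $x$ free. So \eqref{eq:R1} gives
$(\lambda x.P)^\dagger=\lambda x.L[\vec x:=\hat x]\equiv\lambda x.P^\dagger$.
\end{proof}

\begin{lem}[Imitating one step]\label{lem:step}
Let $M,N\in\mathcal F$ be closed and regular, and suppose that no two binders
of $M$ bind the same variable. If $N$ comes from $M$ by contracting one
$\beta_0$-redex, then $\Lone\vdash_{\beta_0}M^*=N^*$. If it comes by
contracting one $\eta$-redex, then $\Lone\vdash_{\beta_0\eta}M^*=N^*$.
\end{lem}

\begin{proof}
Let $\Delta$ be the redex and $\Gamma$ its contractum. The translation is
compositional, so it suffices to prove $\Delta^*=\Gamma^*$, or the
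corresponding equation for some subterm containing $\Delta$.

If $\Delta$ is $(\lambda u.P)Q$ or $\lambda u.Pu$ with $u$ regular, then
$\Delta^*$ is a redex of the same kind. It contracts to $\Gamma^*$, by
\eqref{eq:sub} and because $P^*$ is sealed.

If $\Delta$ is an $\eta$-redex $\lambda x.Px$ with $x$ of state type, then
$\vec x$ and $v_0$ are not free in $P^*$. By \eqref{eq:R1}, \eqref{eq:T} and
$\eta$,
\[
\Delta^*\equiv\cR(\lambda\vec x.x^iP^*)=\lambda v_0.\cT_iv_0P^*
=\lambda v_0.P^*v_0=P^*.
\]

There remains the case where $\Delta$ is $(\lambda x.P)t$ with $x$ of state
type. Here
\[
\Delta^*\equiv t^i\big(\cR(\lambda\vec x.P^*)\big),\qquad
\Gamma^*\equiv P^*[\vec x:=\vec t\,].
\]
If $t$ is a constant, then $\vec t$ is $\hat t$, and these two terms are equal
by \eqref{eq:T} and \eqref{eq:R2}. Suppose then that $t$ is a variable $y$. As
$M$ is closed, $\Delta$ lies in a subterm $\lambda y.L$, which becomes
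$\lambda y.L'$ in $N$. Our assumption on binders ensures that $y$ is not $x$.
Let $s$ be the variable $v_0$ of the type of $y$, and let $\sigma$ be the
substitution $[\vec y:=\hat s]$. Again by \eqref{eq:T} and \eqref{eq:R2},
\[
\Delta^*\sigma\equiv\cT_is\big(\cR(\lambda\vec x.P^*\sigma)\big)
=(P^*\sigma)[\vec x:=\hat s]\equiv\Gamma^*\sigma .
\]
Now $L'^*\sigma$ is $L^*\sigma$ with an occurrence of $\Delta^*\sigma$ replaced
by $\Gamma^*\sigma$, so these two terms are provably equal. Since $s$ is not
free in $L^*$ or $L'^*$, equation \eqref{eq:R1} gives
\[
(\lambda y.L)^*=\lambda s.L^*\sigma=\lambda s.L'^*\sigma=(\lambda y.L')^*.
\qedhere
\]
\end{proof}

\subsection{Conservation}

\begin{proof}[Proof of Theorem~\ref{thm:ded}]
We treat the statements with and without $\eta$ together. The direction from
$\Lth$ to $\Lom$ is trivial, so suppose that $M=N$ is provable in $\Lom$. No
rule applies to a term of state type, so we may assume that $M,N$ are regular.
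We may also assume that they are closed. Indeed, we can abstract both sides
over their free variables $\vec z$, and $\Lth$ proves
$(\lambda\vec z.M)\vec z=M$ and $(\lambda\vec z.N)\vec z=N$ with $\beta_0$.

By \S\ref{sec:conv}, $M$ and $N$ reduce in $\Lom$ to a common term, using only
$\beta_0$ (and $\eta$, if it is allowed). All terms in the two reductions are
closed. Insert $\alpha$-conversions so that each contraction starts from a term
whose binders bind distinct variables. Let $\mathcal F$ consist of all these
terms and their subterms.

An $\alpha$-conversion changes the translation only by renaming bound regular
variables, and each contraction is covered by Lemma~\ref{lem:step}. Hence
$\Lone$ proves $M^*=N^*$. By Lemma~\ref{lem:undo}, $\Lth$ proves
$M=M^*=N^*=N$.
\end{proof}

\section{The non-modal calculus and completeness}\label{sec:nonmodal}

The other half of Walsh's answer to Zimmermann compares $\Lom$ with $\lt$. His
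arguments for it are already short, and we recall them so that the whole answer
is in one place.\footnote{\cite[Theorems 1.3 and 1.4, \S5.1]{Wal26}.} Besides
Church--Rosser, we use two standard facts about $\lt$. Every term has a
$\beta_0$-normal form, and two terms that agree in all Henkin models are
$\beta_0\eta$-equal.\footnote{For both see \cite[Part~I]{BDS13}. The second
goes back to \cite{Fri75}.}

\begin{prop}[Walsh]\label{prop:walsh}\hfill
\begin{enumerate}
\item Terms of $\Lom$ are $\beta\eta$-equal in $\lt$ iff they are so in $\Lom$.
\item Let $N$ be a term of $\lt$ such that it, its free variables and its
constants all have types of $\Lom$. Then the normal form of $N$ is a term of
$\Lom$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), the reductions to a common term stay within $\Lom$. For (2),
normalization introduces no free variables or constants, so we may assume that
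$N$ is normal and use induction. If $N$ is $\lambda x.P$, then the types of $x$
and $P$ are components of the type of $N$. Otherwise $N$ is $hN_1\cdots N_m$
with $h$ a free variable or a constant, and the types of the $N_j$ are
components of the type of $h$. In both cases the induction hypothesis applies.
\end{proof}

When $N$ is regular, any free variables and constants lost in normalizing can
be put back by vacuous redexes.

\begin{cor}[Completeness of $\Lth$]\label{cor:compl}
For terms $M,N$ of $\Lth$, one has $\Lth\vdash_{\beta\eta}M=N$ iff
$\Lth\models M=N$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:cons} and~\ref{thm:ded} it is enough to treat $\Lom$.
Soundness holds as in $\lt$, by the usual identity
$\db{L[v:=Q]}_\rho=\db{L}_{\rho[v:=\db{Q}_\rho]}$. Conversely, suppose that
$\Lom\models M=N$. Every Henkin model of $\lt$ restricts to a model of $\Lom$,
so $M$ and $N$ agree in all of them. They are therefore $\beta\eta$-equal in
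$\lt$, and hence in $\Lom$ by Proposition~\ref{prop:walsh}(1).
\end{proof}

\begin{thebibliography}{BDS13}

\bibitem[And72]{And72} P.~B. Andrews. General models, descriptions, and choice
in type theory. \emph{Journal of Symbolic Logic}, 37:385--394, 1972.

\bibitem[BDS13]{BDS13} H.~Barendregt, W.~Dekkers, and R.~Statman. \emph{Lambda
Calculus with Types}. Cambridge University Press, 2013.

\bibitem[CF58]{CF58} H.~B. Curry and R.~Feys. \emph{Combinatory Logic},
volume~I. North-Holland, 1958.

\bibitem[Fri75]{Fri75} H.~Friedman. Equality between functionals. In
\emph{Logic Colloquium}, Lecture Notes in Mathematics 453, pages 22--37.
Springer, 1975.

\bibitem[FW80]{FW80} J.~Friedman and D.~S. Warren. $\lambda$-normal forms in an
intensional logic for English. \emph{Studia Logica}, 39:311--324, 1980.

\bibitem[Gal75]{Gal75} D.~Gallin. \emph{Intensional and Higher-Order Modal
Logic}. North-Holland, 1975.

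\bibitem[MP08]{MP08} C.~McBride and R.~Paterson. Applicative programming with
effects. \emph{Journal of Functional Programming}, 18(1):1--13, 2008.

\bibitem[Mon74]{Mon74} R.~Montague. \emph{Formal Philosophy}. Yale University
Press, 1974.

\bibitem[Smu85]{Smu85} R.~Smullyan. \emph{To Mock a Mockingbird}. Knopf, 1985.

\bibitem[Ste96]{Ste96} M.~Steedman. \emph{Surface Structure and
Interpretation}. MIT Press, 1996.

\bibitem[Wal26]{Wal26} S.~Walsh. Simply-typed constant-domain modal lambda
calculus~I: distanced beta reduction and combinatory logic. \emph{Logical
Methods in Computer Science}, 22(3), paper~4, 2026. arXiv:2410.17463.

\bibitem[Zim89]{Zim89} T.~E. Zimmermann. Intensional logic and two-sorted type
theory. \emph{Journal of Symbolic Logic}, 54:65--77, 1989.

\end{thebibliography}

\end{document}
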